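\documentclass[preprint,12pt]{elsarticle}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbS}{\mathbb{S}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\out}{\mathit{out}}
\newcommand{\bbox}{\blacksquare}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}

\title{Closure rules for obligations and permissions:\\ canonicity is first-order definability, and it is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the correspondence and canonicity problems for closure rules on subordination algebras, that is, for arbitrary universal Horn conditions on normative and permission systems extending basic output over classical logic. For every finite set of such rules, canonicity, strong Kripke completeness, determination by an elementary class, first-order definability on frames, and the existence of a first-order dual characterization are all equivalent. We give an algorithm which decides whether these properties hold and, if they do, computes the first-order correspondent. The algorithm also succeeds on sets of rules which are not equivalent to any Sahlqvist axioms. As a consequence, the converse of Fine's theorem holds, and canonicity is decidable, for a class of ordinary modal axioms of unbounded modal depth.
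\end{abstract}

\begin{keyword}
input/output logic\sep subordination algebras\sep precontact algebras\sep canonicity\sep algorithmic correspondence theory\sep sparse graphs.
\MSC 03B45 \sep 03G25 \sep 03B25
\end{keyword}
\end{frontmatter}

\section{Introduction}

The present paper belongs to the algebraic study of input/output logic begun by De Domenico et al.\ in \cite{wollic} and developed by them in \cite{opa,inverse}. Its aim is to determine exactly which closure rules on normative systems admit a relational semantics.

An {\em input/output logic} \cite{MT00,MT03} is specified by rules under which a set of conditional obligations, or of conditional permissions, is to be closed. A typical example is cumulative transitivity: from the norms $(a,b)$ and $(a\wedge b,c)$, infer $(a,c)$. Once a logic has been specified in this way, the first question about it is whether it has a complete semantics in terms of possible worlds.

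{\em Subordination algebras} \cite{BBSV,Cel01} are the algebraic models of those logics which extend basic output, and they are dual to Stone spaces with a closed relation. In \cite{opa}, a list of conditions on these algebras is translated into modal axioms, and then, by the slanted canonicity theorem of \cite{DRP}, into first-order conditions on the dual spaces. This extends the dual characterizations of \cite{Cel23}. In \cite{inverse}, the list is replaced by an infinite syntactic class. Related Sahlqvist theorems are proved in \cite{BK,DHS}. All these results give {\em sufficient} conditions. They give no information about a rule which does not have the prescribed shape, and they do not say whether canonicity and first-order definability can come apart. In modal logic at large, no definitive answer of this kind is possible. There, first-order definability is undecidable \cite{Chagrova}, and although elementarily determined logics are canonical \cite{Fine}, the converse fails \cite{GHV}.

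We show that closure rules do admit a definitive answer. Let $\Sigma$ be any finite set of universal Horn conditions on Boolean algebras with finitely many subordination, precontact or dual precontact relations. Then the following are equivalent (Theorem \ref{thm:main}):
\begin{itemize}
\item $\Sigma$ is canonical, in either the slanted or the standard sense;
\item the input/output logic of $\Sigma$ is strongly Kripke complete;
\item $\Sigma$ is determined by some elementary class of frames;
\item $\Sigma$ has a first-order correspondent on frames;
\item $\Sigma$ has a first-order dual characterization on subordination spaces.
\end{itemize}
Moreover, it is decidable whether these properties hold, and when they do, one computable sentence serves as both the correspondent and the dual characterization (Theorem \ref{thm:dec}). No restriction is placed on the shape of the rules.

The closest earlier results are the following. The finite model property of quantifier-free conditions, and their connection with graph colouring, are known from the work on precontact logics \cite{BTV} and on stable rules \cite{BBI}. Graphs of large girth were used to refute canonicity by Hodkinson and Venema \cite{HV}, and by Kikot \cite{Kikot} in his dichotomy for the logics of conjunctive $\forall x\exists\bar y$ frame conditions. These works start from a given elementary class, whereas we start from the rules. Takahashi \cite{Takahashi} obtains a necessary condition for elementary determination from circuit complexity. Finally, first-order definability of a single constraint satisfaction problem amounts to a bound on the size of its obstructions \cite{Atserias}, and is decidable \cite{LLT}. Our problem differs in that obstructions need to be bounded only on frames in which {\em every} edge has an obstruction for {\em every} rule. Thus the obstructions interact, and the rules cannot be examined one at a time (cf.\ Example \ref{ex:beyond}).

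The proof has two main steps. First, we show that a failure of boundedness can always be witnessed on sparse frames. The witnesses are either trees of expanders described by a finite certificate, or frames of bounded treewidth. Second, we show that an ultraproduct of sparse frames is an elementary substructure of the dual frame of the corresponding ultraproduct of algebras. The tools we borrow are the sparse incomparability method \cite{Erdos,FV}, low tree-depth colourings \cite{NO}, the pattern of quantifier elimination of \cite{DKT}, and cost logic \cite{VB}, whose use for boundedness problems on tree-like models we take from \cite{BCCV}.

\paragraph{Structure of the paper} Section \ref{sec:prelim} fixes the terminology and states the external results we use. In Section \ref{sec:colour}, we turn closure rules into colouring problems and define boundedness. In Section \ref{sec:witness}, we construct sparse witnesses of unboundedness, and in Section \ref{sec:dual}, we study their dual frames. Section \ref{sec:main} contains the two main theorems. In Section \ref{sec:appl}, we apply them to output operators and to ordinary modal logic, and compare them with Sahlqvist theory. We conclude in Section \ref{sec:concl}. The appendix proves a lemma on random graphs.

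\section{Preliminaries}\label{sec:prelim}

\subsection{Subordination algebras and frames}

A {\em subordination algebra} is a tuple $\bbS=(A,\prec_1,\dots,\prec_s)$ such that $A$ is a (possibly trivial) Boolean algebra and each $\prec_j$ satisfies:
\begin{enumerate}
\item[(S1)] $\bot\prec_j\bot$ and $\top\prec_j\top$;
\item[(S2)] $a\prec_j b$ and $a\prec_j c$ imply $a\prec_j b\wedge c$;
\item[(S3)] $a\prec_j c$ and $b\prec_j c$ imply $a\vee b\prec_j c$;
\item[(S4)] $a\leq b\prec_j c\leq d$ implies $a\prec_j d$.
\end{enumerate}
We write $\prec_0$ for $\leq$. Permission systems are included in this setting, since the complement of a precontact relation has the form $a\prec_j\neg b$, and that of a dual precontact relation has the form $\neg a\prec_j b$ (cf.\ \cite[Section 2.3]{opa}). We call $\bbS$ {\em standard} if all filters ${\prec_j}[a]$ and all ideals ${\prec_j^{-1}}[a]$ are principal. Standard algebras are just tense algebras, with $a\prec_j b$ iff $a\leq\bbox_j b$.

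A {\em frame} is a possibly empty set with binary relations $R_1,\dots,R_s$, and $R_0$ denotes equality. For $0\le j\le s$, a {\em $j$-edge} is a pair in $R_j$. A {\em homomorphism} is a map which preserves each $R_j$. The {\em complex algebra} $G^+$ of a frame $G$ is its powerset, with $a\prec_j b$ iff $R_j[a]\subseteq b$. It is standard.

The {\em dual frame} $\bbS_*$ consists of the ultrafilters of $A$, with
\[pR_jq\quad\text{iff}\quad a\not\prec_j\neg b\ \text{ for all }a\in p\text{ and }b\in q.\]
The Stone map embeds $\bbS$ into $(\bbS_*)^+$, and is an isomorphism when $\bbS$ is finite \cite{Cel01,BBSV}. Every Boolean subalgebra $B$ of $A$ is a subordination algebra under the restricted relations, and $\pi_B(p):=p\cap B$ defines a surjective homomorphism $\bbS_*\to B_*$.

\subsection{Closure rules and input/output logics}\label{ssec:rules}

A {\em statement} is an expression $\varphi\prec_j\psi$, where $0\leq j\leq s$ and $\varphi,\psi$ are classical formulas over a countable set of variables. A {\em closure rule} is a universally quantified implication
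\[\sigma_1\ \&\ \cdots\ \&\ \sigma_k\ \Rightarrow\ \sigma\qquad(k\geq0)\]
between statements. For instance, conditions (T), (CT), (DCT), (S6), (NS), (CMO), (CS1), (CS2) and (INC) of \cite{opa} are closure rules. A rule is {\em valid} in a frame $G$ if it holds in $G^+$.

Throughout the paper, $\Sigma$ is a finite set of closure rules. A {\em $\Sigma$-algebra} is a subordination algebra satisfying $\Sigma$, and a {\em $\Sigma$-frame} is a frame validating $\Sigma$. A class of frames {\em determines} $\Sigma$ if the closure rules valid in it are exactly those which hold in all $\Sigma$-algebras.

A {\em code} $\Gamma$ is a set of statements. Its members are read as norms when $j\geq1$, and as background entailments when $j=0$. We let $\out_\Sigma(\Gamma)$ be the closure of $\Gamma$ under (S1)--(S4), under the substitution instances of $\Sigma$, and under classical reasoning with the statements $\varphi\prec_0\psi$, read as $\varphi\to\psi$. By the Lindenbaum--Tarski construction, $\sigma\in\out_\Sigma(\Gamma)$ iff $\sigma$ is true under every assignment into a $\Sigma$-algebra which makes $\Gamma$ true. We call $\Sigma$ {\em strongly complete} if, for every $\Gamma$, it is enough to consider assignments into complex algebras of $\Sigma$-frames.

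\subsection{Sparse graphs}

The {\em graph} of a frame joins two distinct points whenever they form an edge in either direction. A graph is {\em $t$-sparse} if it contains no subdivision of the complete graph $K_t$, and a frame is $t$-sparse if its graph is.

\begin{theorem}[Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO}]\label{thm:NO}
For all $t$ and $m$ there is $c$ such that the vertices of any $t$-sparse graph can be coloured with $c$ colours so that every path on $2^m$ vertices receives more than $m$ colours.
\end{theorem}

Indeed, the finite $t$-sparse graphs form a class of bounded expansion. Hence they have colourings with boundedly many colours in which any $m$ colour classes induce a graph of tree-depth at most $m$, and such a graph has no path on $2^m$ vertices. The infinite case follows by compactness.

\begin{lemma}\label{lem:glue}
Let $t\geq6$. Suppose that a graph is built from the empty graph in countably many steps, each of which glues on a new piece along a common clique of at most four vertices. If each piece has fewer than $t$ vertices of degree at least $t-1$ in that piece, then the graph is $t$-sparse.
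\end{lemma}
\begin{proof}
No piece contains a subdivision of $K_t$, and subdivisions are finite. So it is enough to show that gluing two $t$-sparse graphs along such a clique yields a $t$-sparse graph. Any two branch vertices of a subdivision of $K_t$ are joined by $t-1>4$ internally disjoint paths, so all the branch vertices lie in one of the two graphs. A subdivided edge which leaves that graph can be shortened, by joining its first and last vertices in the clique directly. This gives a subdivision inside that graph, a contradiction.
\end{proof}

The next lemma is a version of the construction of Erd\H{o}s \cite{Erdos}, and is proved in the appendix. What matters is that $\Delta$ does not depend on $g$.

\begin{lemma}\label{lem:exp}
For all $m,c\geq1$ there is $\Delta$ such that, for every $g$, there is a simple graph on a nonempty set $[n]=\{1,\dots,n\}$, with edges oriented and coloured with $c$ colours, such that
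\begin{enumerate}
\item all degrees are at most $\Delta$, and there is no undirected cycle of length at most $g$;
\item for all $A,B\subseteq[n]$ of size at least $n/m$, an edge of each colour leads from $A$ to $B$.
\end{enumerate}
\end{lemma}

\subsection{Cost logic}

Consider infinite binary trees labelled by a finite alphabet. In weak monadic second-order logic (WMSO), set variables range over finite sets of nodes. {\em Cost WMSO} also allows positive occurrences of atoms $|Z|\leq N$, for a single numerical parameter $N$. A sentence assigns to each labelled tree the least $N$ which makes it true, or $\infty$ if there is none.

\begin{theorem}[Vanden Boom \cite{VB}]\label{thm:VB}
It is decidable whether the function defined by a sentence of cost WMSO has a finite bound over all labelled infinite binary trees.
\end{theorem}

\section{Closure rules as colouring problems}\label{sec:colour}

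\begin{definition}
A {\em test} is a tuple $T=(H,i,u,v)$ such that $H$ is a finite frame and $(u,v)$ is an $i$-edge of $H$. A {\em $T$-colouring} of a frame $G$ at an $i$-edge $(x,y)$ is a homomorphism $f:G\to H$ with $f(x)=u$ and $f(y)=v$. The frame $G$ {\em passes} $T$ if it has no $T$-colouring at any $i$-edge.
\end{definition}

\begin{lemma}\label{lem:tests}
\begin{enumerate}
\item From any closure rule one can compute finitely many tests such that the rule is valid in exactly the frames which pass all of them.
\item For any test $T$, some closure rule $\rho_T$ is valid in exactly the frames which pass $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $H$ consist of those truth assignments to the variables of the rule which satisfy $\varphi\to\psi$ for each premise $\varphi\prec_0\psi$. For $j\geq1$, put $wR_jw'$ iff, for each premise $\varphi\prec_j\psi$, if $w\models\varphi$ then $w'\models\psi$. The assignments into $G^+$ which make the premises true are then exactly the homomorphisms $G\to H$. If the conclusion is $\varphi\prec_i\psi$, take the tests $(H,i,u,v)$ with $u\models\varphi$ and $v\not\models\psi$.

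2. Use a variable $p_w$ for each $w\in H$. The premises are $\top\leq\bigvee_w p_w$, together with $p_w\prec_j\neg p_{w'}$ whenever $0\le j\le s$ and $(w,w')$ is not a $j$-edge. The conclusion is $p_u\prec_i\neg p_v$.
\end{proof}

The tests obtained from the members of $\Sigma$ by item 1 are called the {\em tests of $\Sigma$}. For a test $T=(H,i,u,v)$ and $N\geq0$, let
\[\theta_{T,N}(x,y):=\exists z_1\cdots\exists z_N\bigwedge_{e}\ \bigvee\{\,wR_jw'\mid (e(w),e(w'))\text{ is not a $j$-edge of }H\,\}.\]
Here $0\leq j\leq s$, the letters $w,w'$ range over the variables $x,y,z_1,\dots,z_N$, and $e$ ranges over the maps from these variables to $H$ with $e(x)=u$ and $e(y)=v$. The formula says that $x$, $y$ and at most $N$ further points induce a subframe with no $T$-colouring at $(x,y)$. It is existential and positive, so it is preserved by homomorphisms.

Let $\ob_T(G,x,y)$ be the least $N$ such that $G\models\theta_{T,N}(x,y)$, or $\infty$ if there is none. Since $H$ is finite, compactness gives
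\begin{equation}\label{eq:compact}
G\text{ has a $T$-colouring at }(x,y)\quad\text{iff}\quad\ob_T(G,x,y)=\infty.
\end{equation}

\begin{definition}
Let $\alpha_N$ be the conjunction of the sentences $\forall x\forall y\,(xR_iy\to\theta_{T,N}(x,y))$ over all tests $T=(H,i,u,v)$ of $\Sigma$. We call $\Sigma$ {\em $N$-bounded} if every $\Sigma$-frame satisfies $\alpha_N$, and {\em bounded} if it is $N$-bounded for some $N$.
\end{definition}

Every model of $\alpha_N$ is a $\Sigma$-frame. So $\Sigma$ is $N$-bounded iff $\alpha_N$ defines the class of $\Sigma$-frames.

\begin{lemma}\label{lem:limit}
For any subordination algebra $\bbS$ and all $p,q\in\bbS_*$, we have $\bbS_*\models\theta_{T,N}(p,q)$ iff $B_*\models\theta_{T,N}(\pi_Bp,\pi_Bq)$ for every finite subalgebra $B$.
\end{lemma}
\begin{proof}
The left-to-right direction holds because $\pi_B$ is a homomorphism. Conversely, let $C_B\subseteq(\bbS_*)^N$ be the set of tuples whose images witness $\theta_{T,N}(\pi_Bp,\pi_Bq)$. These sets are nonempty and clopen, and they decrease as $B$ grows. So some tuple $\bar z$ belongs to all of them. Each atomic formula which is false of $p,q,\bar z$ is false of their images for all sufficiently large $B$. There are finitely many such formulas, so $\bar z$ witnesses $\theta_{T,N}(p,q)$.
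\end{proof}

\begin{proposition}\label{prop:soft}
\begin{enumerate}
\item The class of $\Sigma$-frames determines $\Sigma$.
\item If some class of models of $\alpha_N$ determines $\Sigma$, then $\bbS_*\models\alpha_N$ for every $\Sigma$-algebra $\bbS$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. A rule which fails in a $\Sigma$-algebra fails in a finite subalgebra $B$. Since $B\cong(B_*)^+$, the frame $B_*$ is a $\Sigma$-frame which refutes the rule.

2. Let $T=(H,i,u,v)$ be a test of $\Sigma$, let $pR_iq$ in $\bbS_*$, and let $B$ be a finite subalgebra. The frame $B_*$ does not pass the test $T':=(B_*,i,\pi_Bp,\pi_Bq)$. So $\rho_{T'}$ fails in the $\Sigma$-algebra $B$, and hence in some member $G$ of the class. Thus a homomorphism $G\to B_*$ sends an $i$-edge of $G$ to $(\pi_Bp,\pi_Bq)$. As $G\models\alpha_N$, we get $B_*\models\theta_{T,N}(\pi_Bp,\pi_Bq)$. Now apply Lemma \ref{lem:limit}.
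\end{proof}

\section{Sparse witnesses of unboundedness}\label{sec:witness}

In the present section, we show that an unbounded $\Sigma$ is already unbounded on $t$-sparse frames, for some $t$. The argument splits according to whether a certain finite object exists.

\subsection{Certificates}

Fix a test $T=(H,i,u,v)$ of $\Sigma$. A {\em pattern} is a frame with between one and four points, together with a nonempty set of homomorphisms from it to $H$, called its {\em list}. The {\em restriction} of a pattern to a nonempty subset consists of the induced subframe and the restrictions of the members of the list. A pattern is {\em small} if it has at most two points. Patterns should be thought of as pieces of a winning strategy in the existential $4$-pebble game.

\begin{definition}
Let $P$ be a small pattern with domain $L$. A {\em mosaic} over $P$ consists of
\begin{enumerate}
\item a set $\mathcal V$ of patterns on $L\sqcup\{z\}$, each restricting to $P$ on $L$;
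\item a set $\mathcal E$ of patterns $E$ on $L\sqcup\{z_1,z_2\}$ whose restrictions $E_1$ to $L\cup\{z_1\}$ and $E_2$ to $L\cup\{z_2\}$ belong to $\mathcal V$, after renaming the extra point to $z$.
\end{enumerate}
A {\em colouring} of the mosaic in a frame $H'$ is a pair of maps $h:L\to H'$ and $\kappa:\mathcal V\to H'$ such that
\begin{enumerate}
\item[(i)] $h$ is a homomorphism on $P$;
\item[(ii)] $h\cup\{z\mapsto\kappa(V)\}$ is a homomorphism on $V$, for each $V\in\mathcal V$;
\item[(iii)] $h\cup\{z_1\mapsto\kappa(E_1),\,z_2\mapsto\kappa(E_2)\}$ is a homomorphism on $E$, for each $E\in\mathcal E$.
\end{enumerate}
The mosaic is {\em safe} if, for each test $(H',j,u',v')$ of $\Sigma$, it has no colouring in $H'$ for which $h$ sends a $j$-edge of $P$ to $(u',v')$.
\end{definition}

Note that the lists refer to the fixed test $T$, while safety refers to all the tests of $\Sigma$.

\begin{definition}
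A {\em certificate} for $T$ is a set $\mathcal P$ of small patterns, closed under isomorphism, such that
\begin{enumerate}
\item[(C1)] some $P_0\in\mathcal P$ has an $i$-edge $(x,y)$ which a member $f_0$ of its list sends to $(u,v)$;
\item[(C2)] over each $P\in\mathcal P$ there is a safe mosaic $(\mathcal V,\mathcal E)$ such that all small restrictions of $P$, and of the members of $\mathcal V\cup\mathcal E$, belong to $\mathcal P$.
\end{enumerate}
We say that $\Sigma$ {\em has a certificate} if one of its tests does.
\end{definition}

Up to isomorphism there are finitely many patterns and mosaics, and they can be listed effectively. Hence it is decidable whether $\Sigma$ has a certificate.

\subsection{From certificates to frames}

\begin{proposition}\label{prop:cert}
If $T=(H,i,u,v)$ has a certificate, then there is $t$ such that, for every $N$, some $t$-sparse $\Sigma$-frame $G$ has an $i$-edge $(x,y)$ with $\ob_T(G,x,y)>N$.
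\end{proposition}
\begin{proof}
Choose a mosaic as in (C2) for each isomorphism type in $\mathcal P$. Let $c\geq1$ bound the sizes of their sets $\mathcal E$, and let $m$ bound the sizes of the frames in the tests of $\Sigma$. Take $\Delta$ from Lemma \ref{lem:exp} and put $t:=\Delta+6$. Given $N\geq1$, fix a graph on $[n]$ as in that lemma, with $g=2N$. We call it the {\em base graph}. For each mosaic, identify $\mathcal E$ with a subset of the $c$ colours.

{\em Construction.} We build finite frames $G^0\subseteq G^1\subseteq\cdots$ by placing copies of patterns on sets of points. The edges of these frames are the edges of the placed patterns. Any two placed patterns will have the same restriction to their common points. A {\em site} is a set of one or two points contained in a placed pattern. Thus each site carries a well-defined small pattern, which will belong to $\mathcal P$.

The frame $G^0$ consists of a copy of $P_0$, with domain $L_0$. To obtain $G^{k+1}$, select a site $L$ of $G^k$, and let $(\mathcal V,\mathcal E)$ be the mosaic over its pattern. Add a fresh copy of $\mathcal V\times[n]$, and then
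\begin{itemize}
\item for all $V\in\mathcal V$ and $a\in[n]$, place $V$ on $L\cup\{(V,a)\}$;
\item for each base edge $a\to b$ whose colour is some $E\in\mathcal E$, place $E$ on $L\cup\{(E_1,a),(E_2,b)\}$, and call these two new points {\em linked}.
\end{itemize}
The placed patterns agree on their common points, by the definition of a mosaic and because the base graph is simple. No edge is added between old points. We select the sites in such an order that each one is eventually selected, and put $G:=\bigcup_kG^k$.

{\em $G$ is $t$-sparse.} Join any two points which form a site. The resulting graph contains the graph of $G$, and is built by gluing pieces along cliques $L$ of size at most two. In each piece, every point outside $L$ has degree at most $\Delta+2$. So Lemma \ref{lem:glue} applies.

{\em $G$ is a $\Sigma$-frame.} Suppose that $(H',j,u',v')$ is a test of $\Sigma$, and that a homomorphism $f:G\to H'$ sends a $j$-edge $(x',y')$ to $(u',v')$. Then $L:=\{x',y'\}$ is a site whose pattern contains this edge. Consider the step at which $L$ was selected. Let $h$ be the restriction of $f$ to $L$, and let $\kappa(V)$ be a most frequent value of $f$ on $\{V\}\times[n]$. The sets
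\[A_V:=\{a\in[n]\mid f(V,a)=\kappa(V)\}\]
have size at least $n/m$. Hence, for each $E\in\mathcal E$, a base edge of colour $E$ leads from $A_{E_1}$ to $A_{E_2}$. Restricting $f$ to the corresponding placed patterns shows that $(h,\kappa)$ is a colouring of the mosaic. This contradicts safety.

{\em Small subframes have $T$-colourings.} We prove the following claim by induction on $k$.
\begin{quote}
For any family $\mathcal Z$ of at most $N$ sites of $G^k$, there is a homomorphism from the subframe induced on $L_0\cup\bigcup\mathcal Z$ to $H$ which extends $f_0$, and whose restriction to each site in $\mathcal Z$ belongs to the list of that site.
\end{quote}
For $k=0$, take $f_0$. Now let $G^{k+1}$ be obtained by selecting $L$, and let $Y$ be the set of new points in $\bigcup\mathcal Z$. If $Y=\varnothing$, then all members of $\mathcal Z$ are sites of $G^k$, and we are done. Otherwise, replace all the members of $\mathcal Z$ which meet $Y$ by the single site $L$. This does not increase the number of sites, and the replaced sites are contained in $L\cup Y$. The induction hypothesis gives a map $f$ whose restriction to $L$ is in the list of $L$.

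Distinct links come from distinct base edges, so a cycle of links projects onto a closed trail of the same length in the base graph. Since $|Y|\leq2N$, the links therefore form a forest on $Y$. We extend $f$ along each tree of this forest. At its root $(V,a)$, choose a member of the list of $V$ which extends $f$ on $L$. This is possible because $V$ restricts to the pattern of $L$. Next, suppose that a link is given by $E$, and that one of its ends has been coloured according to the list of $E_1$ or of $E_2$. Extend this colouring to a member of the list of $E$. Then the other end is also coloured according to its list.

In this way, $f$ restricts to a member of the list on every newly placed pattern contained in $L\cup Y$. Every edge between coloured points which meets $Y$ lies in such a pattern, and so does every site in $\mathcal Z$ which meets $Y$. This proves the claim. Applying it to $N$ singletons gives $\ob_T(G,x,y)>N$.
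\end{proof}

\subsection{Unravellings}

Let $G$ be a countable frame. Consider the tree of finite sequences of subsets of $G$ with at most four elements. To a sequence ending in $Z$ we attach a copy of the subframe induced on $Z$, called a {\em bag} over $Z$. The root has the empty bag. Whenever a bag over $Z'$ is a child of a bag over $Z$, we identify their copies of $Z\cap Z'$. The resulting frame $U(G)$ is the {\em unravelling} of $G$. Each of its edges lies in a bag. The projection $U(G)\to G$ is a homomorphism, and every edge of $G$ is the image of an edge of $U(G)$. By Lemma \ref{lem:glue}, $U(G)$ is $6$-sparse.

\begin{proposition}\label{prop:unravel}
Suppose that $\Sigma$ has no certificate.
\begin{enumerate}
\item If $G$ is a countable $\Sigma$-frame, then so is $U(G)$.
\item If some $\Sigma$-frame refutes $\alpha_N$, then so does a $\Sigma$-frame of the form $U(G)$ with $G$ countable.
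\end{enumerate}
\end{proposition}
\begin{proof}
1. Suppose that $f$ is a $T$-colouring of $U(G)$ at some edge, where $T=(H,i,u,v)$ is a test of $\Sigma$. We construct a certificate for $T$. For each nonempty $Z\subseteq G$ with $|Z|\leq4$, let $P(Z)$ be the pattern on the induced subframe $Z$ whose list consists of the maps $Z\to H$ which $f$ induces on the bags over $Z$. If $\varnothing\neq Z'\subseteq Z$, then every bag over $Z$ has a child over $Z'$, and every bag over $Z'$ has a child over $Z$. Hence $P(Z)$ restricts to $P(Z')$.

Let $\mathcal P$ consist of the isomorphic copies of the patterns $P(L)$ with $|L|\leq2$. The edge at which $f$ is a $T$-colouring lies in a bag, which gives (C1). As to (C2), given $L$, let $\mathcal V$ and $\mathcal E$ consist of the patterns $P(L\cup\{w\})$ and $P(L\cup\{w,w'\})$ respectively, for distinct $w,w'\in G\setminus L$, with the extra points renamed. This is a mosaic over $P(L)$ whose small restrictions lie in $\mathcal P$. Any colouring $(h,\kappa)$ of it in a frame $H'$ yields a homomorphism $G\to H'$ extending $h$, namely $w\mapsto\kappa(P(L\cup\{w\}))$. Since $G$ is a $\Sigma$-frame, the mosaic is safe.

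2. Let $G$ be a countable elementary subframe of the given frame. The values of $\ob_T$ at the edges of $G$ are unchanged. So $G$ refutes $\alpha_N$, and is a $\Sigma$-frame by \eqref{eq:compact}. By item 1, $U(G)$ is a $\Sigma$-frame. It refutes $\alpha_N$, because the projection preserves each $\theta_{T,N}$ and is onto on edges.
\end{proof}

Since $\Sigma$ has finitely many tests, Propositions \ref{prop:cert} and \ref{prop:unravel} together give the following.

\begin{corollary}\label{cor:sparse}
If $\Sigma$ is not bounded, then there are a number $t$, a test $T=(H,i,u,v)$ of $\Sigma$, and $t$-sparse $\Sigma$-frames $G_n$ with $i$-edges $(x_n,y_n)$, such that $\ob_T(G_n,x_n,y_n)>n$ for all $n\in\mathbb N$.
\end{corollary}

\section{Dual frames of sparse ultraproducts}\label{sec:dual}

In general, a dual frame contains finite configurations which are absent from the frames it comes from. For example, graphs of unbounded chromatic number give rise to loops, and this is the source of the counterexamples in \cite{GHV}. We show that nothing of the kind happens for sparse frames. For a single frame of bounded degree, the theorem below is due to Moln\'ar \cite{Molnar}. The proof adapts the quantifier elimination of \cite{DKT}, so that it runs in two structures at once.

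\begin{theorem}\label{thm:elem}
Let $(G_n)_{n\in J}$ be nonempty $t$-sparse frames, and let $\mathcal U$ be an ultrafilter on $J$. Put $G:=\prod_nG_n/\mathcal U$ and $\bbS:=\prod_nG_n^+/\mathcal U$. Then $G$ embeds elementarily into $\bbS_*$, by sending each point to its principal ultrafilter.
\end{theorem}
\begin{proof}
Write $X:=\bbS_*$. A set, relation or function on $G$ is {\em internal} if it is an ultraproduct of such objects on the $G_n$. The elements of $\bbS$ are the internal subsets of $G$, and these include the singletons. An internal set $P$ is interpreted in $X$ as $\{p\mid P\in p\}$. An internal function $f$ is interpreted by $f(p):=\{a\mid f^{-1}[a]\in p\}$. Under these interpretations, $G$ is a substructure of $X$. We need two observations.

(a) The {\em closure} of an internal binary relation $\rho$ is the set of pairs $(p,q)$ such that $\rho$ meets $a\times b$ for all $a\in p$ and $b\in q$. The relation $R_j$ of $X$ is the closure of the relation $R_j$ of $G$, for $0\leq j\leq s$. Closure commutes with finite unions, with converses, and with restrictions to internal sets. The closure of $\{(x,f(x))\mid x\in P\}$ is $\{(p,f(p))\mid P\in p\}$. All this is immediate from the definitions.

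(b) Let $f$ and $P$ be internal, let $k\geq1$, and let $C$ be the internal set of points with at least $k$ preimages under $f$ in $P$. Then $p\in X$ has at least $k$ preimages $q$ with $P\in q$ iff $C\in p$. Indeed, if $C\in p$, choose $k$ internal sections $C\to P$ of $f$ with disjoint ranges, and take the images of $p$ under them. If $C\notin p$, partition $P\setminus f^{-1}[C]$ into $k-1$ internal sets on each of which $f$ is injective. Every such $q$ contains one of these sets, and is determined by that set and by $p$.

An {\em expansion} adds finitely many unary predicates and unary functions to all the $G_n$, where each function sends every point to itself or to a neighbour. It induces expansions of $G$ and of $X$. We show that every formula over an expansion is equivalent, in both $G$ and $X$, to one and the same quantifier-free formula over a larger expansion. Since $G$ is a substructure of $X$ in every expansion, this proves the theorem.

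By induction on formulas, it is enough to treat existential formulas. After naming the compound terms by new variables, we may assume that the formula is $\exists\bar y\,\chi(\bar x,\bar y)$, with $m$ variables in total, where $\chi$ is a Boolean combination of atoms $P(z)$, $zR_jz'$ and $f(z)=z'$.

{\em Reduction to forests.} Colour each $G_n$ as in Theorem \ref{thm:NO}. For each set $I$ of at most $m$ colours, let $V_I$ be the union of the corresponding colour classes. The graph induced on $V_I$ has no path on $2^m$ vertices. Choose a depth-first spanning forest of it, as follows. Pick a root in each component and delete it. In each remaining component, pick a neighbour of the deleted root as its child, and repeat. Branches are paths, so this forest has height less than $2^m$. Moreover, of any two adjacent points of $V_I$, one is an ancestor of the other. Add predicates for $V_I$ and for the levels of the forest. Add also its parent function $\tau_I$, which fixes the roots and the points outside $V_I$. Then $\tau_I$ makes $V_I$ into a forest with these levels in both $G$ and $X$.

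In $G_n$, each binary atom holds only of equal or adjacent points. So, after adding suitable predicates $P_e$ and $P'_e$, its restriction to $V_I$ is defined by
\[\bigvee_{e<2^m}\big((P_e(z)\wedge z'=\tau_I^e(z))\ \vee\ (P'_e(z')\wedge z=\tau_I^e(z'))\big).\]
The same formula defines this restriction in $G$ by \L o\'s's theorem, and in $X$ by (a). Every $m$-tuple of $G$ or of $X$ lies in some $V_I$. Hence, in both structures, $\exists\bar y\,\chi$ is equivalent to the disjunction over all $I$ of formulas ``$\bar x$ lies in $V_I$ and $\chi_I(\bar x)$''. Here $\chi_I$ is an existential formula with $m$ variables about the forest $V_I$, labelled by unary predicates.

{\em Elimination in a forest.} Define the {\em type} of a node by recursion, starting from the deepest level. It records the predicates which hold of the node and, for each type of the next level, the number of children of that type, counted up to $m$. There are finitely many types. In any labelled forest of this height, the truth of $\chi_I(\bar x)$ is determined by three data:
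\begin{itemize}
\item the types of the members of $\bar x$ and of their ancestors;
\item the equalities among these nodes;
\item the number of roots of each type, counted up to $m$.
\end{itemize}
To see this, suppose that two tuples in two forests have the same data. The witnesses for one of them, together with their ancestors, can be matched in the other forest from the roots downwards, preserving types. This is possible because the ancestors of $m$ points include at most $m$ roots, and at most $m$ children of any node.

Add a predicate for each type to every $G_n$. These predicates describe the types correctly in $G$, by \L o\'s's theorem. They also do so in $X$, by (b) and induction from the deepest level. An internal set has at least $k$ elements iff it belongs to at least $k$ ultrafilters, so the numbers of roots, counted up to $m$, are the same in $G$ and $X$. The first two data are expressed by quantifier-free formulas. Hence $\chi_I$ is equivalent to the same quantifier-free formula in both structures.
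\end{proof}

\section{Characterization and decidability}\label{sec:main}

\begin{theorem}\label{thm:main}
For any finite set $\Sigma$ of closure rules, the following are equivalent.
\begin{enumerate}
\item $\Sigma$ is bounded.
\item The class of $\Sigma$-frames is defined by a first-order sentence.
\item $\Sigma$ is determined by a class of frames defined by a set of first-order sentences.
\item $\Sigma$ is canonical: $\bbS_*$ is a $\Sigma$-frame for every $\Sigma$-algebra $\bbS$.
\item $\bbS_*$ is a $\Sigma$-frame for every standard $\Sigma$-algebra $\bbS$.
\item $\Sigma$ is strongly complete.
\item $\Sigma$ has a dual characterization: there is a first-order sentence $\alpha$ about frames such that $\bbS\models\Sigma$ iff $\bbS_*\models\alpha$, for every subordination algebra $\bbS$.
\end{enumerate}
If $\Sigma$ is $N$-bounded, then $\alpha_N$ serves as the sentence in both 2 and 7.
\end{theorem}
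\begin{proof}
That 1 implies 2 was noted in Section \ref{sec:colour}, and 2 implies 3 by Proposition \ref{prop:soft}.1.

Assume 3. The class in question consists of $\Sigma$-frames, and is closed under ultraproducts. If some $\ob_T$ were unbounded on it, then it would be infinite at an edge of an ultraproduct, contradicting \eqref{eq:compact}. So the class satisfies some $\alpha_N$, and 4 follows by Proposition \ref{prop:soft}.2. Clearly 4 implies 5. It also implies 6, since $\bbS$ embeds into $(\bbS_*)^+$.

If $\Sigma$ is $N$-bounded and $\bbS\models\Sigma$, then $\bbS_*\models\alpha_N$ by Proposition \ref{prop:soft}. Conversely, if $\bbS_*\models\alpha_N$, then $(\bbS_*)^+$ satisfies $\Sigma$, and so does its subalgebra $\bbS$. Hence 1 implies 7.

It remains to assume that $\Sigma$ is not bounded, and to refute 5, 6 and 7. Take $t$, $T=(H,i,u,v)$ and $(G_n,x_n,y_n)$ from Corollary \ref{cor:sparse}, and let $\mathcal U$ be a nonprincipal ultrafilter on $\mathbb N$. Put
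\[(G,x,y):=\prod_n(G_n,x_n,y_n)/\mathcal U,\qquad\bbS:=\prod_nG_n^+/\mathcal U.\]
By \L o\'s's theorem, $\bbS$ is a standard $\Sigma$-algebra, $G$ is $t$-sparse, and $\ob_T(G,x,y)=\infty$. By Theorem \ref{thm:elem}, we may regard $G$ as an elementary subframe of $\bbS_*$. Hence also $\ob_T(\bbS_*,x,y)=\infty$. By \eqref{eq:compact}, neither $G$ nor $\bbS_*$ is a $\Sigma$-frame. This refutes 5.

Suppose that $\alpha$ is as in 7. Then $\bbS_*\models\alpha$, and so $G\models\alpha$. Theorem \ref{thm:elem}, applied to the family consisting of $G$ alone, gives $(G^+)_*\models\alpha$. Hence $G^+\models\Sigma$, a contradiction.

As to 6, Lemma \ref{lem:limit} provides for each $N$ a finite subalgebra $B_N$ of $\bbS$ such that $\theta_{T,N}$ fails at the image of $(x,y)$ in $(B_N)_*$. This remains true when $B_N$ is enlarged, so we may assume that it contains the atoms $\{x\}$ and $\{y\}$. Take a variable $p_b$ for each $b$ in the countable set $\bigcup_NB_N$. Let $\Gamma$ consist of all statements in these variables which are true in $\bbS$ under the assignment $p_b\mapsto b$. The statement
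\[\sigma:=\ p_{\{x\}}\prec_i\neg p_{\{y\}}\]
is false under this assignment, so $\sigma\notin\out_\Sigma(\Gamma)$.

Now suppose that an assignment $\nu$ into some $F^+$ makes $\Gamma$ true and $\sigma$ false. Then $F$ has an $i$-edge $(x',y')$ with $x'\in\nu(p_{\{x\}})$ and $y'\in\nu(p_{\{y\}})$. Since $\Gamma$ is true, the map $w\mapsto\{b\in B_N\mid w\in\nu(p_b)\}$ is a homomorphism $F\to(B_N)_*$. It sends $(x',y')$ to the image of $(x,y)$. Hence $\theta_{T,N}(x',y')$ fails in $F$ for every $N$, and $F$ is not a $\Sigma$-frame. So $\Sigma$ is not strongly complete.
\end{proof}

\begin{theorem}\label{thm:dec}
There is an algorithm which, given $s$ and $\Sigma$, decides whether the conditions of Theorem \ref{thm:main} hold and, if they do, outputs a sentence $\alpha_N$ as in that theorem.
\end{theorem}
\begin{proof}
First check whether $\Sigma$ has a certificate. If so, $\Sigma$ is not bounded, by Proposition \ref{prop:cert}. Assume from now on that it has none.

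Consider infinite binary trees in which each node is labelled by a frame whose domain is a subset of $\{1,\dots,8\}$. Such a tree {\em codes} the following frame. Its points are the pairs $(w,k)$, for $w$ a node and $k$ in the label of $w$, where $(w,k)$ is identified with $(w',k)$ whenever $k$ occurs in all labels on the path from $w$ to $w'$. Its edges are those which occur in the labels.

Every unravelling $U(G)$ of a countable frame is isomorphic to a coded frame. To see this, replace each bag by an infinite path of copies of itself, and hang its countably many children from this path. In each child, give the points not shared with the parent names which the parent does not use. Eight names suffice. By Proposition \ref{prop:unravel}.2, it follows that
\begin{equation}\label{eq:coded}
\Sigma\text{ is $N$-bounded}\quad\text{iff}\quad\text{every coded $\Sigma$-frame satisfies }\alpha_N.
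\end{equation}

Equality and the relations $R_j$ between pairs $(w,k)$ are definable in WMSO. A finite set of points can be represented by eight finite sets of nodes $Z_1,\dots,Z_8$, one for each name. A map from it to a fixed finite frame can be represented by finitely many further finite sets. So, for each test $T$, we can write a WMSO formula $\eta_T(x,y,\bar Z)$ saying that $x$, $y$ and the points represented by $\bar Z$ induce a subframe with no $T$-colouring at $(x,y)$. With $T=(H,i,u,v)$ ranging over the tests of $\Sigma$, put
\begin{align*}
\xi&:=\bigwedge_T\forall x\forall y\,\big(xR_iy\to\exists\bar Z\,\eta_T(x,y,\bar Z)\big),\\
\zeta&:=\neg\xi\ \vee\ \bigwedge_T\forall x\forall y\,\Big(xR_iy\to\exists\bar Z\,\big(\eta_T(x,y,\bar Z)\wedge\bigwedge_{k\leq8}|Z_k|\leq N\big)\Big).
\end{align*}
By \eqref{eq:compact}, $\xi$ says that the coded frame is a $\Sigma$-frame. The sentence $\zeta$ belongs to cost WMSO, and has value $0$ on the trees where $\xi$ fails. On any other tree, its value lies between $M/8$ and $M$, where $M$ is the supremum of the values $\ob_T$ in the coded frame. By \eqref{eq:coded}, $\Sigma$ is bounded iff the function defined by $\zeta$ is bounded. This is decidable by Theorem \ref{thm:VB}.

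Finally, for each fixed $N$, the right-hand side of \eqref{eq:coded} says that a WMSO sentence holds in all labelled trees, which is decidable by Rabin's theorem \cite{Rabin}. If $\Sigma$ is bounded, we test $N=0,1,2,\dots$ until we succeed.
\end{proof}

\section{Applications}\label{sec:appl}

In the present section, we draw consequences for input/output logic and for ordinary modal logic, and then compare the algorithm with the syntactic methods.

\subsection{Characterizing output operators}

For any code $\Gamma$, let $W_\Gamma$ be the frame of those classical valuations which satisfy the background entailments of $\Gamma$. For $j\geq1$, put $wR_jw'$ iff $w'$ satisfies the output of every $\prec_j$-norm in $\Gamma$ whose input is true at $w$. By Lemma \ref{lem:tests}, any union of (not necessarily induced) subframes which are $\Sigma$-frames is a $\Sigma$-frame. So $W_\Gamma$ has a largest such subframe $W_\Gamma^\Sigma$. Let
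\[\mathit{sem}_\Sigma(\Gamma):=\{\varphi\prec_j\psi\mid w\models\varphi\text{ implies }w'\models\psi,\text{ for every $j$-edge $(w,w')$ of }W^\Sigma_\Gamma\}.\]
For $\Sigma=\varnothing$, this is essentially the semantics of basic output given in \cite{MT00}.

\begin{corollary}
For any finite set $\Sigma$ of closure rules,
\begin{enumerate}
\item $\out_\Sigma(\Gamma)=\mathit{sem}_\Sigma(\Gamma)$ for every finite code $\Gamma$;
\item $\out_\Sigma(\Gamma)=\mathit{sem}_\Sigma(\Gamma)$ for every code $\Gamma$ iff $\Sigma$ is bounded, and this is decidable.
\end{enumerate}
\end{corollary}
\begin{proof}
An assignment into $F^+$ which makes $\Gamma$ true is the same as a homomorphism $F\to W_\Gamma$. If $F$ is a $\Sigma$-frame, then so is the subframe formed by the images of its points and edges, because colourings of that subframe pull back to $F$. So $F$ is mapped into $W_\Gamma^\Sigma$. Hence $\mathit{sem}_\Sigma(\Gamma)$ consists exactly of the statements true in all models of $\Gamma$ on $\Sigma$-frames. Item 1 now follows by passing to a finite subalgebra, as in Proposition \ref{prop:soft}.1. Item 2 follows from Theorems \ref{thm:main} and \ref{thm:dec}.
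\end{proof}

\begin{example}
Consider the following restricted form of contraposition:
\[\mathrm{(RC)}\qquad a\prec a\ \Rightarrow\ \neg a\prec\neg a.\]
A frame validates (RC) iff, for every edge $(x,y)$, a directed path leads from $y$ back to $x$. Directed cycles validate (RC), and their smallest obstructions consist of the whole cycle. So (RC) is not bounded. Hence it is not canonical and has no dual characterization, and no class of frames is sound and strongly complete for its input/output logic.
\end{example}

\subsection{Canonicity in ordinary modal logic}

Let $\bbox_j$ be the box of $R_j$, with $\bbox_0$ the identity, and let $\Box_j$ be the box of its converse. A {\em box formula} is built from literals, $\top$ and $\bot$ by means of $\wedge$, $\vee$ and boxes. A {\em one-edge axiom} is a formula $\beta\to\bbox_j\neg\beta'$, where $0\le j\le s$ and $\beta,\beta'$ are box formulas. Up to equivalence, these include the axioms of reflexivity, symmetry and density. They also include every formula whose negation normal form contains only diamonds, and so the colouring axioms of Hughes \cite{Hughes}.

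\begin{corollary}
For any normal modal or tense logic $\Lambda$ axiomatized by finitely many one-edge axioms, the following are equivalent, and it is decidable from the axioms whether they hold.
\begin{enumerate}
\item The variety of $\Lambda$ is closed under canonical extensions.
\item The frames of $\Lambda$ are defined by a first-order sentence.
\item $\Lambda$ is the logic of an elementary class of frames.
\end{enumerate}
\end{corollary}
\begin{proof}
Given an axiom $\beta\to\bbox_j\neg\beta'$, take a variable $q_\gamma$ for each subformula $\gamma$ of $\beta$ or $\beta'$. Form the closure rule with conclusion $q_\beta\prec_j\neg q_{\beta'}$ and premises
\[q_\lambda\leq\lambda,\quad q_{\gamma\wedge\delta}\leq q_\gamma\wedge q_\delta,\quad q_{\gamma\vee\delta}\leq q_\gamma\vee q_\delta,\quad q_{\bbox_k\gamma}\prec_kq_\gamma,\quad\neg q_\gamma\prec_k\neg q_{\Box_k\gamma},\]
one for each subformula, where $\lambda$ stands for a literal or a constant. In a modal or tense algebra, read $a\prec_kb$ as $a\leq\bbox_kb$. Then the premises imply $q_\gamma\leq\gamma$ for every $\gamma$, by induction, and they are true when each $q_\gamma$ is given the value of $\gamma$. So the axiom is equivalent to the rule.

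Let $\Sigma$ be the set of these rules. Item 2 is condition 2 of Theorem \ref{thm:main}. Item 1 follows from condition 4 of that theorem, and implies its condition 5. So items 1 and 2 are equivalent, and they are decidable by Theorem \ref{thm:dec}. Together they imply item 3, and item 3 implies item 1 by Fine's theorem \cite{Fine}, in the algebraic form of \cite{Goldblatt}.
\end{proof}

\subsection{On Sahlqvist axioms and existential conditions}

The following example shows that Sahlqvist theory does not capture all the bounded sets of rules, even up to equivalence.

\begin{example}\label{ex:beyond}
Let $\Sigma$ consist of the two rules
\[a\prec_1b\ \&\ a\prec_2b\ \Rightarrow\ a\leq b,\qquad\qquad a\prec_2\neg a\ \&\ \neg a\prec_1a\ \Rightarrow\ \top\leq\bot.\]
The first is valid iff every point is $R_1$-reflexive or $R_2$-reflexive. The second is not first-order definable by itself, since on nonempty frames with $R_1=R_2$ it expresses the absence of a proper $2$-colouring. In the presence of the first rule, however, a set $a$ satisfying the premises of the second must consist exactly of the $R_1$-reflexive points, and must contain no $R_2$-reflexive point. So a nonempty frame validating the first rule validates the second iff some $R_2$-edge joins $R_1$-reflexive points, or some $R_1$-edge joins $R_2$-reflexive points. Hence $\Sigma$ satisfies all the conditions of Theorem \ref{thm:main}.

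Now consider the frame on $\mathbb Z$ in which both relations join consecutive integers in both directions, the odd integers have $R_1$-loops, and the even integers have $R_2$-loops. The finite and cofinite sets form a tense algebra. It satisfies $\Sigma$, because only the set of odd integers satisfies the premises of the second rule. Its completion is the full complex algebra, which refutes $\Sigma$. Sahlqvist equations are preserved by completions of conjugated algebras \cite{GV}. Therefore, on tense algebras, $\Sigma$ is not equivalent to any set of Sahlqvist equations, even if the universal modality is added.
\end{example}

\begin{remark}
Theorem \ref{thm:dec} does not extend to the analytic inequalities of \cite{inverse}, whose algebraic correspondents may contain existential quantifiers. This follows from a standard tiling argument. Given a finite set of Wang tiles, take relations $R_h$, $R_v$, $R$, and one further relation for each tile. Say that a point {\em carries} a tile if it has a successor along the relation of that tile. Analytic Sahlqvist axioms express that $R_h$ and $R_v$ are commuting total functions, that every point carries a tile, and that no point and its $R_h$-image or $R_v$-image carry mismatched tiles. Add (RC) for $R$.

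If the tiles do not tile the quadrant, then only the empty frame validates these conditions. Otherwise, take the tiled grid, and let $R$ be a disjoint union of cycles of all finite lengths. This frame validates the conditions, but its nonprincipal ultrapowers over $\mathbb N$ refute (RC). So first-order definability is undecidable here, by Berger's theorem \cite{Berger}.
\end{remark}

\section{Conclusions}\label{sec:concl}

\paragraph{Contributions of the present paper} We have shown that a finite set of closure rules has either all or none of the properties which correspondence theory seeks to establish, and that an algorithm decides which. On Boolean algebras, this replaces the sufficient syntactic conditions of \cite{opa,inverse} by an exact criterion for universal Horn conditions.

\paragraph{Other propositional bases} Our results require a Boolean base and conditions (S1)--(S4). They do not cover the output operators which lack the rule (OR), nor the lattice-based algebras of \cite{opa}. Over distributive lattices, the order of the dual space is transitive, so the relevant frames are not sparse and Theorem \ref{thm:elem} is not available. We leave open whether Theorem \ref{thm:main} holds there.

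\paragraph{Rules with several conclusions} A disjunctive conclusion can require any two points to be related in one of several ways, and this requirement is destroyed by unravelling. The definability problem then comes close to that of recognizing the matrix partition problems with finitely many minimal obstructions \cite{FHX}. We do not know whether it is decidable.

\paragraph{Computational aspects} We have made no attempt to optimize the algorithm. Its exact complexity, and the growth of the least bound $N$ in terms of the size of $\Sigma$, remain to be determined.

\appendix
\section{Expanders of bounded degree and large girth}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
Put $D:=16m^2$, $d:=2cD$ and $\Delta:=2(d+d^2)$. For each colour, choose $Dn$ ordered pairs from $[n]^2$, uniformly and independently. We consider three events as $n\to\infty$.

Fix a colour and sets $A,B$ of size at least $n/m$. The number of pairs of that colour in $A\times B$ is binomial with mean at least $16n$. By the Chernoff bound, it is at most $8n$ with probability at most $e^{-2n}$. Since $c\,4^ne^{-2n}\to0$, with probability tending to $1$ all these numbers exceed $8n$.

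The degree of a vertex, with loops counted twice, is binomial with mean $d$. So its second moment is at most $d+d^2$. Hence the expected number of edges incident with a vertex of degree greater than $\Delta$ is at most $n(d+d^2)/\Delta=n/2$. With probability at least $1/2$, there are at most $n$ such edges.

Count loops and double edges as cycles of length $1$ and $2$. The expected number of undirected cycles of length $\ell$ is at most $n^\ell(cDn)^\ell(2/n^2)^\ell=d^\ell$. So, with probability tending to $1$, there are at most $n$ cycles of length at most $\max(g,2)$.

For large $n$, the three events hold together with positive probability. Delete all edges at vertices of degree greater than $\Delta$, and one edge from each short cycle. The remaining graph is simple and satisfies item 1. At most $2n$ edges have been deleted, so it also satisfies item 2.
\end{proof}

\end{document}
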